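\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{\Large\bf Non-commutative gauge theory\\ beyond the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poisson gauge theory is meant to be the semi-classical limit of a non-commutative $U(1)$ gauge theory with coordinate dependent non-commutativity $\Theta^{ab}(x)$. We construct the full theory, as a formal series to all orders, for every Hermitian differential star product on a domain of $\mathbb{R}^n$ and every gauge group $U(N)$. The gauge transformations close off shell on the star commutator, and they are unique up to a local field redefinition. We obtain covariant derivatives of adjoint and fundamental matter, a covariant field strength with its Bianchi identity, and a local gauge invariant action whose commutative limit is the Yang--Mills action. The rank of $\Theta$ may vary, and the star product need not admit a trace. For $N=1$ the semi-classical limit is Kupriyanov's Poisson gauge theory, and for the Moyal product one recovers the standard theory exactly. The construction also gives a non-Abelian Seiberg--Witten map for an arbitrary Poisson structure.
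\end{abstract}

\section{Introduction}

Gauge theory on a non-commutative space is well understood when the non-commutativity is constant \cite{SW}. A general background is described by a Poisson bracket $\{f,g\}=\alpha\,\Theta^{ij}(x)\,\partial_if\,\partial_jg$ and an associative star product \cite{Kontsevich},
\begin{equation}\label{star}
f\star g=fg+\sum_{k\geq1}(i\hbar\alpha)^k\,C_k(f,g)\,,\qquad C_1(f,g)=\tfrac12\,\Theta^{ij}\,\partial_if\,\partial_jg\,.
\end{equation}
For functions with values in Hermitian $N\times N$ matrices we write,
\begin{equation}\label{br}
\lb f,g\rb=\frac{f\star g-g\star f}{i\hbar}\,,\qquad \lb f,g\rb_0=\frac{fg-gf}{i\hbar}\,.
\end{equation}
The problem is to find transformations of a potential $A_a$ which satisfy,
\begin{align}
[\delta_f,\delta_g]A_a&=\delta_{\lb f,g\rb}A_a\,,\label{closure}\\
\delta_fA_a&=\partial_af+\lb A_a,f\rb_0+\cO(\alpha)\,,\label{limit}
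\end{align}
and then a dynamical model invariant under them. The obvious candidate $\partial_af+\lb A_a,f\rb$ fails, because $\partial_a$ is not a derivation of $\star$.

For $N=1$ and $\hbar\to0$ the bracket $\lb f,g\rb$ becomes $\{f,g\}$. In this limit the problem was solved by Kupriyanov \cite{K21}, building on \cite{K19,KV20,KS21}. His solution uses two matrices $\gamma(x,p)$ and $\rho(x,p)$. The first defines a symplectic embedding: the brackets $\{x^i,p_j\}=\gamma^i_j$ and $\{p_i,p_j\}=0$ extend the given one to a Poisson bracket in the variables $(x,p)$. The second obeys,
\begin{equation}\label{rho}
\{f(x),\rho_a^i\}+\rho_a^b\,\partial_p^i\{f(x),p_b\}=0\qquad\text{for all }f(x)\,.
\end{equation}
For every $\Theta$ both exist as series in $\alpha$ with coefficients polynomial in $p$, equal to the unit matrix at $\alpha=0$ and at $p=0$. We fix such a pair and write $\gamma(A)=\gamma(x,A(x))$, and similarly for $\rho$. The results of \cite{K21} that we use are the following. The transformations,
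\begin{equation}\label{Pgt}
\delta^P_fA_a=\gamma_a^l(A)\,\partial_lf+\{A_a,f\}\,,\qquad \delta^P_f\phi=\{\phi,f\}\,,
\end{equation}
satisfy $[\delta^P_f,\delta^P_g]=\delta^P_{\{f,g\}}$, and the expressions,
\begin{align}
\cD^P_a\phi&=\rho_a^i(A)\left(\gamma_i^l(A)\,\partial_l\phi+\{A_i,\phi\}\right),\label{PD}\\
\cF^P_{ab}&=\rho_a^i(A)\,\rho_b^j(A)\left(\gamma_i^l(A)\,\partial_lA_j-\gamma_j^l(A)\,\partial_lA_i+\{A_i,A_j\}\right),\label{PF}
\end{align}
transform in the same way as $\phi$. The action of \cite{K21} is $-\frac14\int\mu\,\cF^P_{ab}\cF^{P\,ab}$, where the measure has to satisfy $\partial_l(\mu\,\Theta^{lk})=0$.

This model has since been given a semi-classical Seiberg--Witten map \cite{KKV22}, a formulation in terms of symplectic groupoids \cite{KSS}, and a coupling to charged matter \cite{Sharapov}. For linear $\Theta$, Kurkov removed the condition on the measure by a field dependent integrating factor \cite{Kurkov25}, and related the groupoid version of the dynamics to Maxwell theory \cite{Kurkov26}. All of these results concern $N=1$ and $\hbar=0$. The construction of a full theory with a prescribed semi-classical limit is left open in \cite{Sharapov}, and that of an invariant action for non-cyclic star products in \cite{Kurkov25}.

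Less is known beyond this limit. The L$_\infty$ bootstrap was carried out to second order in $\Theta$ in \cite{BBKL}, and the uniqueness of its solutions was left open in \cite{BBKT}. Other constructions need a symplectic structure \cite{AK}, a supply of derivations of the star product \cite{BS}, or a twist, see e.g.\ \cite{BM}. The closest earlier work is that of Jur\v co, Schupp and Wess \cite{JSW1,JSW2}. They used formality to obtain an all-order Abelian Seiberg--Witten map and a covariantizing map for the Kontsevich product. By inverting their map of gauge parameters one can obtain a solution of (\ref{closure}) and (\ref{limit}) for that product and $N=1$. Their gauge field, however, is a shift of the coordinates, which degenerates together with $\Theta$. In \cite{JSW2} non-Abelian groups are approached through non-commutative extra dimensions, and the review \cite{AC} lists the non-Abelian Seiberg--Witten map for arbitrary Poisson tensors as open in general.

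In this paper we solve the problem for all $N$ and all Hermitian differential star products. We introduce a second copy $y$ of the coordinates, on which the star product does not act. The derivative in $y$ then obeys the Leibniz rule exactly. In Sec.~2 we use it to define a non-commutative version $v(x,y)$ of the transformation to the Fock--Schwinger gauge centred at $y$, which we call the star frame. In Sec.~3 the frame turns any approximate gauge transformation into an exact one, and leaves it unchanged to the order to which it was already correct. This gives existence, uniqueness and the Seiberg--Witten map $A[B]$, where $B$ is an ordinary gauge field. In Secs.~4--6 the same idea yields the covariant derivative, the field strength and the density $\fm$ in the action. The table collects the results. In it $Y^v$ is the field $Y$ transformed to the frame, $|_0$ means $x=y$, and $TY=Y^v|_0$.
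\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}\toprule
Object & Full theory & $N=1$, $\hbar=0$\\ \midrule
$\delta_fA_a$ & induced by $\delta_fB_a=\partial_a\lambda_f+\lb B_a,\lambda_f\rb_0$ and $A^v|_0=0$ & $\delta_f^PA_a$\\
$\cD_a\phi$ & $T^{-1}\big[(\partial_a\phi^v+\lb A^v_a,\phi^v\rb)|_0\big]$ & $\cD^P_a\phi$\\
$\cF_{ab}$ & $T^{-1}\big[(\partial_aA^v_b-\partial_bA^v_a+\lb A^v_a,A^v_b\rb)|_0\big]$ & $\cF^P_{ab}$\\
$\fm$ & $T^{-1}\mathbf{1}$ & $1/\det(\gamma\rho)$\\ \bottomrule
\end{tabular}
\end{center}

Two of our tools come from elsewhere. Star products on Taylor series with a radial normalization of the connection are familiar from the work of Fedosov \cite{Fedosov} and of Cattaneo, Felder and Tomassini \cite{CFT}. Making an expression covariant by evaluating it in a distinguished frame is the invariantization method of Fels and Olver \cite{FO}. We discuss the scope of the results in Sec.~7 and collect the formulae used in the proofs in the Appendix.

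\section{Star frames}

Let $M\subset\mathbb{R}^n$ be open. We assume that the $C_k$ in (\ref{star}) are bidifferential operators which vanish when either argument is constant, and that $\overline{f\star g}=\bar g\star\bar f$. The Kontsevich product has these properties for every $\Theta$. Then $\lb\,\cdot\,,\cdot\,\rb$ is a Lie bracket on Hermitian matrix functions, and it equals $\lb\,\cdot\,,\cdot\,\rb_0$ if one argument is constant.

A \emph{local expression} is a formal series in $\alpha$ in which each coefficient is a polynomial in finitely many derivatives of the fields, with coefficients in $C^\infty(M)\otimes\Bbbk$. In general $\Bbbk=\mathbb{R}[\hbar,\hbar^{-1}]$. For $N=1$ without fundamental matter we take $\Bbbk=\mathbb{R}[\hbar]$. This is possible because the bracket then contains no negative powers of $\hbar$, and our constructions divide only by integers. In this case every local expression has a semi-classical limit. A local map of the form $\mathrm{id}+\cO(\alpha)$ has a local inverse, obtained by iteration.

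To treat all limits at once, we let $\epsilon$ denote either $0$ or a monomial $\alpha^k\hbar^l$, with $l=0$ unless $\Bbbk=\mathbb{R}[\hbar]$. The sign $\equiv$ means equality modulo $\epsilon$. Variations act as derivations on expressions in the fields, and do not act on the parameters $f$ and $g$.

\subsection{The extended space}

Put $x=y+z$. Let $\fL$ be the space of formal series in $z^a$ and $\alpha$ whose coefficients are Hermitian matrix functions of $y$, and let $h|_0$ be the value of $h\in\fL$ at $z=0$. A function $f(x)$ is identified with its Taylor series $f(y+z)$. Any local expression, and in particular the bracket, can be evaluated on $\fL$: we expand its coefficients around $y$ and read $\partial_a$ as $\partial/\partial z^a$. Identities between local expressions are polynomial identities in the derivatives of the fields, so they remain true on $\fL$.

The derivative in $y$ at fixed $x$,
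\begin{equation}
\bar\partial_a=\frac{\partial}{\partial y^a}-\frac{\partial}{\partial z^a}\,,
\end{equation}
annihilates every function of $x$, including the coefficients of the $C_k$. Hence it is a derivation of the star product. A function $\lambda(y)$ behaves as a constant, so that $\lb h,\lambda\rb=\lb h,\lambda\rb_0$.

For $v\in\fL$ with $v|_0=0$, and for $\xi$ equal to $\bar\partial_a$ or to a variation, we define,
\begin{equation}\label{defs}
\ad_v=\lb v,\cdot\,\rb\,,\qquad J_v=\frac{1-e^{-\ad_v}}{\ad_v}\,,\qquad \omega(\xi)=J_v(\xi v)\,,\qquad \tilde f=e^{-\ad_v}f\,,
\end{equation}
and write $\omega_a=\omega(\bar\partial_a)$. The Appendix shows that these series are well defined.

\begin{proposition}\label{frame}
For every Hermitian one-form $B_a(y)$ there is a unique $v=v[B]\in\fL$, the star frame of $B$, such that,
\begin{equation}\label{fr}
v|_0=0\,,\qquad z^a\,\omega_a=z^aB_a(y)\,.
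\end{equation}
Its Taylor coefficients are local in $B$. For a given $\delta B$, the linearization of (\ref{fr}) also has a unique solution $\delta v$.
\end{proposition}

\begin{proof}
The second equation in (\ref{fr}) reads,
\begin{equation}\label{rec}
z^a\frac{\partial v}{\partial z^a}=-z^aB_a+z^a\frac{\partial v}{\partial y^a}+z^a\sum_{j\geq1}\frac{(-\ad_v)^j}{(j+1)!}\,\bar\partial_av\,.
\end{equation}
Let $v_{k,d}$ be the component of order $\alpha^k$ and degree $d$ in $z$. Both sides vanish in degree zero. For $d\geq1$ the $(k,d)$ component of the left hand side is $d\,v_{k,d}$, while the second term on the right involves $v_{k,d-1}$.

Suppose that a term of the sum contributes to this component and contains $v_{k,d'}$. Then all its brackets are pointwise, so $z^a$ can be moved onto $\bar\partial_av$. The operator $z^a\bar\partial_a$ does not lower the degree, and the term has at least two factors $v$, each of positive degree. Therefore $d'<d$. The remaining contributions are finite in number and involve only orders of $\alpha$ below $k$.

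Thus (\ref{rec}) determines $v_{k,d}$ by induction, first on $k$ and then on $d$, as a local expression in $B$. The linearized equation has the same triangular form.
\end{proof}

For $N=1$ and $\alpha=0$ the recursion gives $v=-\int_y^xB$, with the integral taken along the straight segment. In general $v$ is the logarithm of a deformed Wilson line.

\subsection{Action of the gauge algebra on frames}

The linear map $P\lambda=(J_v^{-1}\lambda)|_0$ on functions of $y$ is $\mathrm{id}+\cO(\alpha)$. For a gauge parameter $f(x)$ we may therefore define,
\begin{equation}\label{lambda}
\lambda_f=P^{-1}\left[\left.\frac{\ad_v}{e^{\ad_v}-1}\,f\,\right|_0\right],\qquad v=v[B]\,.
\end{equation}
Equivalently, $\lambda_f$ is the only function of $y$ for which,
\begin{equation}\label{lambda2}
J_v^{-1}(\lambda_f-\tilde f)\big|_0=0\,.
\end{equation}
It is local in $f$ and $B$, and $\lambda_f=f+\cO(\alpha)$. For constant $f$ we have $J_v^{-1}(f-\tilde f)=\lb v,f\rb_0$, which vanishes at $z=0$, so in that case $\lambda_f=f$ exactly.

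\begin{proposition}\label{univ}
The transformations,
\begin{equation}\label{dB}
\delta_fB_a=\nabla_a\lambda_f:=\partial_a\lambda_f+\lb B_a,\lambda_f\rb_0\,,
\end{equation}
satisfy $[\delta_f,\delta_g]B_a=\delta_{\lb f,g\rb}B_a$. The induced variation of the star frame is given by,
\begin{equation}\label{dv}
\omega(\delta_f)=\lambda_f-\tilde f\,.
\end{equation}
\end{proposition}

\begin{proof}
Let us vary $v$ by $u=J_v^{-1}(\lambda_f-\tilde f)$, which vanishes at $z=0$ by (\ref{lambda2}). By the formula (\ref{A2}) of the Appendix,
\[
\delta\omega_a=\bar\partial_a(\lambda_f-\tilde f)+\lb\omega_a,\lambda_f-\tilde f\rb\,.
\]
The terms with $\tilde f$ cancel by (\ref{A1}), so $\delta\omega_a=\partial_a\lambda_f+\lb\omega_a,\lambda_f\rb_0$. The last bracket is pointwise and commutes with multiplication by $z^a$. Using (\ref{fr}) we get $z^a\delta\omega_a=z^a\nabla_a\lambda_f$. Hence $u$ solves the linearization of (\ref{fr}) for the variation (\ref{dB}), and Proposition~\ref{frame} gives $\delta_fv=u$. This is (\ref{dv}).

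Now (\ref{A1}) gives $\delta_f\tilde g=\lb\tilde g,\lambda_f-\tilde f\rb$. We insert this and (\ref{dv}) into (\ref{A2}). The mixed brackets cancel, and we are left with,
\[
\omega([\delta_f,\delta_g])=\big(\delta_f\lambda_g-\delta_g\lambda_f+\lb\lambda_f,\lambda_g\rb_0\big)-e^{-\ad_v}\lb f,g\rb\,.
\]
The expression in parentheses depends only on $y$, and $[\delta_f,\delta_g]v$ vanishes at $z=0$. The uniqueness in (\ref{lambda2}) then implies,
\begin{equation}\label{cocycle}
\delta_f\lambda_g-\delta_g\lambda_f+\lb\lambda_f,\lambda_g\rb_0=\lambda_{\lb f,g\rb}\,.
\end{equation}
By (\ref{dB}), applying $\nabla_a$ to the left hand side gives $[\delta_f,\delta_g]B_a$.
\end{proof}

\section{Non-commutative gauge transformations}

Proposition~\ref{univ} already solves (\ref{closure}) and (\ref{limit}). However, $B$ is not the potential of the Poisson or Moyal theory. We now pass to a variable $A$ whose transformation law has prescribed limits.

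\begin{definition}
A \emph{seed} is a Hermitian local expression $s_f[A]_a$, linear in $f$, such that:
\begin{itemize}
\item[(i)] $s_f[A]_a=\partial_af+\lb A_a,f\rb_0+\cO(\alpha)$;
\item[(ii)] $s_f[A]_a=\lb A_a,f\rb_0$ for constant $f$;
\item[(iii)] $s$ commutes with simultaneous conjugation of $A$ and $f$ by a constant unitary matrix.
\end{itemize}
A \emph{gauge structure} is a seed for which $\delta_fA=s_f[A]$ satisfies (\ref{closure}).
\end{definition}

For a gauge structure, (iii) follows from (ii) and (\ref{closure}) with one constant parameter. If a prime denotes linearization in the fields, closure modulo $\epsilon$ means,
\begin{equation}\label{cl}
s'_g\,s_f-s'_f\,s_g\equiv s_{\lb f,g\rb}\,.
\end{equation}
Our main example is the \emph{standard seed},
\begin{equation}\label{seed}
s_f[A]_a=\gamma_a^l(A)\circ\partial_lf+\lb A_a,f\rb\,,\qquad X\circ X'=\tfrac12(XX'+X'X)\,,
\end{equation}
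where for $N>1$ the monomials in $\gamma(A)$ are totally symmetrized matrix products.

For any seed we define the field in the frame $v$ by $A^v=A(1)$, where $A_a(t)\in\fL$ solves,
\begin{equation}\label{flow}
\dot A(t)=s_v[A(t)]\,,\qquad A(0)=A(y+z)\,.
\end{equation}
The solution exists, is unique and has local coefficients, as explained in the Appendix.

\begin{lemma}\label{transport}
Suppose that $s$ closes modulo $\epsilon$, and let $v=v[B]$. Under the simultaneous variation $\delta A=s_f[A]$, $\delta B=\delta_fB$ one has,
\begin{equation}
\delta(A^v)\equiv s_{\lambda_f}[A^v]=\lb A^v,\lambda_f\rb_0\,.
\end{equation}
\end{lemma}

\begin{proof}
The variation $\zeta(t)=\delta A(t)$ is the unique solution of,
\begin{equation}\label{lin}
\dot\zeta=s'_v\,\zeta+s_{\delta v}\,,\qquad \zeta(0)=s_f[A]\,,
\end{equation}
where the coefficients are evaluated on $A(t)$. Define,
\[
\theta(t)=e^{-t\,\ad_v}f+\int_0^td\tau\,e^{-\tau\,\ad_v}\delta v\,,\qquad\text{so that}\qquad\dot\theta+\lb v,\theta\rb=\delta v\,.
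\]
By (\ref{cl}),
\[
\frac{d}{dt}\,s_\theta[A(t)]=s_{\dot\theta}+s'_\theta\,s_v\equiv s_{\dot\theta+\lb v,\theta\rb}+s'_v\,s_\theta=s_{\delta v}+s'_v\,s_\theta\,.
\]
Thus $s_\theta[A(t)]$ solves (\ref{lin}) modulo $\epsilon$, and $\zeta(1)\equiv s_{\theta(1)}[A^v]$. By (\ref{dv}), $\theta(1)=\tilde f+\omega(\delta_f)=\lambda_f$. This does not depend on $z$, so (ii) applies.
\end{proof}

The next proposition is the main result on the gauge transformations.

\begin{proposition}\label{main}
For every seed $s$ the equation,
\begin{equation}\label{AB}
A^{v[B]}\big|_0=0\,,
\end{equation}
defines an invertible local map $A[B]=B+\cO(\alpha)$. The transformations $\delta_fA=A'[B]\,\delta_fB$ form a gauge structure. If $s$ closes modulo $\epsilon$, then $\delta_fA\equiv s_f[A]$.
\end{proposition}

\begin{proof}
Let $G[A,B]$ be the left hand side of (\ref{AB}). At $\alpha=0$ we have $v=-z^aB_a+\cO(z^2)$, so (\ref{flow}) gives $\dot A|_0=-B$. Hence $G=A-B+\cO(\alpha)$, and (\ref{AB}) can be solved by iteration for either field.

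The closure relation and (i) are inherited from Proposition~\ref{univ}. The equations (\ref{fr}) and (\ref{flow}) commute with constant conjugations, and therefore so does the map $A[B]$. Since $\lambda_f=f$ for constant $f$, this gives (ii).

Suppose that $s$ closes modulo $\epsilon$. Lemma~\ref{transport} says that,
\[
G'_A\,s_f[A]+G'_B\,\delta_fB\equiv\lb G,\lambda_f\rb_0\,,
\]
and the right hand side vanishes at $A=A[B]$. On the other hand, the variation of (\ref{AB}) gives $G'_A\,\delta_fA+G'_B\,\delta_fB=0$. The operator $G'_A=\mathrm{id}+\cO(\alpha)$ is invertible, so $\delta_fA\equiv s_f[A]$.
\end{proof}

Three choices of $\epsilon$ are of interest.
\begin{itemize}
\item For $N=1$ the standard seed closes modulo $\hbar$, since it reduces to (\ref{Pgt}). The resulting gauge structure has the Poisson gauge transformations as its semi-classical limit.
\item For the Moyal product, where we always take $\gamma=\rho=1$, the standard seed closes exactly. We recover $\delta_fA_a=\partial_af+\lb A_a,f\rb$.
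\item A seed which closes modulo $\alpha^k$ can be completed by terms of order $\alpha^k$ and higher. So the order by order construction of gauge transformations meets no obstruction.
\end{itemize}

\subsection{Uniqueness and the Seiberg--Witten map}

\begin{proposition}\label{unique}
Any two gauge structures for the same star product and the same $N$ are related by an invertible local redefinition $A\mapsto A+\cO(\alpha)$, with the gauge parameter unchanged. Each of them is related to the ordinary $U(N)$ gauge transformations by a local Seiberg--Witten map.
\end{proposition}

\begin{proof}
Use a given gauge structure as the seed. Proposition~\ref{main} with $\epsilon=0$ shows that it is the image of (\ref{dB}) under the corresponding map $A[B]$. The transformation (\ref{dB}) depends only on the star product. Composing the inverse of one such map with the other gives the required redefinition.

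The map $f\mapsto\lambda_f=f+\cO(\alpha)$ has a local inverse $f(\lambda,B)$. By construction,
\begin{equation}\label{SWeq}
A'[B]\,\nabla\lambda=\delta_{f(\lambda,B)}A\,,
\end{equation}
which is the Seiberg--Witten condition.
\end{proof}

One may restrict $B$ and $\lambda$ in (\ref{SWeq}) to any Lie subalgebra of $u(N)$. This extends to general star products the existence of Seiberg--Witten maps known for the Moyal product \cite{SW,BBG}.

Condition (ii) is necessary for uniqueness. For the pointwise product and $N=1$, the transformations $\delta_fA_a=\partial_af+\alpha\,c_a(x)f$ close for any $c_a$. If $c_a\neq0$ the constants act non-trivially, and no redefinition of $A$ can change this.

\subsection{The first corrections}

\subsubsection{Non-Abelian theory at first order}

Take the embedding of \cite{K21} with $\gamma^k_a=\delta^k_a-\frac\alpha2\,\partial_a\Theta^{kl}p_l+\cO(\alpha^2)$. For every $N$ the gauge structure obtained from the standard seed is,
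\begin{equation}\label{first}
\delta_fA_a=\partial_af+\lb A_a,f\rb-\frac\alpha2\,\partial_a\Theta^{kl}\,\partial_kf\circ A_l+\cO(\alpha^2)\,.
\end{equation}
By Proposition~\ref{main} it is enough to check closure modulo $\alpha^2$. We have $\lb f,g\rb=\lb f,g\rb_0+\alpha\,\Theta^{kl}\partial_kf\circ\partial_lg+\cO(\alpha^2)$. The first two terms of (\ref{first}) therefore contribute $-\alpha\,\partial_a\Theta^{kl}\partial_kf\circ\partial_lg$ to $([\delta_f,\delta_g]-\delta_{\lb f,g\rb})A_a$. The third term contributes the opposite amount, together with terms linear in $A$. The latter cancel among themselves, because $\lb\,\cdot\,,f\rb_0$ is a derivation of $\circ$.

\subsubsection{Leading correction to Poisson gauge theory}

Let $N=1$ and suppose that $C_k(g,f)=(-1)^kC_k(f,g)$. Write $C_3(f,g)=C^{IJ}(x)\,\partial_If\,\partial_Jg$, with a sum over non-empty multi-indices. Then $\lb f,g\rb=\{f,g\}-2\hbar^2\alpha^3C_3(f,g)+\cO(\hbar^4\alpha^5)$, and the standard seed violates (\ref{cl}) by,
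\[
2\,\hbar^2\alpha^3\,\partial_aC^{IJ}\,\partial_If\,\partial_Jg+\cO(\hbar^2\alpha^4)\,.
\]
So it is not enough to replace the Poisson bracket in (\ref{Pgt}) by the star commutator. For $J=(j_1,\dots,j_r)$ put $A_J=\partial_{(j_1}\cdots\partial_{j_{r-1}}A_{j_r)}$, so that $\delta_gA_J=\partial_Jg+\cO(\alpha)$. Since $C^{IJ}=-C^{JI}$, the violation is cancelled by adding $\hbar^2\alpha^3\,\partial_aC^{IJ}\partial_If\,A_J$ to the seed. Proposition~\ref{main} then provides a gauge structure with,
\begin{equation}
\delta_fA_a=\delta_f^PA_a+\hbar^2\alpha^3\left(\partial_aC^{IJ}\,\partial_If\,A_J-2\,C^{IJ}\,\partial_IA_a\,\partial_Jf\right)+\cO(\hbar^2\alpha^4)\,.
\end{equation}

\section{Covariant derivative}

From now on $\delta_f$ is the gauge structure obtained from the standard seed. We repeat the construction of Sec.~3 with $\delta_f$ itself as the seed, which by Proposition~\ref{main} reproduces $\delta_f$. The symbols $B=B[A]$, $v=v[B]$ and $A^v$ refer to this second construction. Thus (\ref{AB}) holds, and Lemma~\ref{transport} holds with $\epsilon=0$.

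We consider fields $\chi$ with a linear transformation law $\delta_f\chi=R_f\chi$ of one of three types. For an adjoint field $\phi$ and a fundamental field $\psi$,
\begin{equation}
R_f\phi=\lb\phi,f\rb\,,\qquad R_f\psi=\frac{i}{\hbar}\,f\star\psi\,.
\end{equation}
For a Hermitian matrix density $\fm$, the differential operator $R_f$ is defined by,
\begin{equation}\label{dual}
\int d^nx\,\tr\big((R_f\fm)\,\phi+\fm\,\lb\phi,f\rb\big)=0\qquad\text{for all compactly supported }\phi\,.
\end{equation}
The first two laws close on $\lb f,g\rb$ by associativity, and the third by transposition of the first. In each case $R_f=R^0_f+\cO(\alpha)$, where $R^0_f$ is the usual pointwise action, and $R_f=R^0_f$ for constant $f$. We define,
\begin{equation}\label{T}
\chi^v=e^{R_v}\chi\,,\qquad T\chi=\chi^v|_0\,.
\end{equation}
The operator $T$ depends on $A$ and on the type of $\chi$. It is invertible, because $T=\mathrm{id}+\cO(\alpha)$.

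Let $Y$ stand for $A$ together with any such fields. The proof of Lemma~\ref{transport} applies to $Y$ without change and gives,
\begin{equation}\label{dY}
\delta_f(A^v)=\lb A^v,\lambda_f\rb_0\,,\qquad \delta_f(\chi^v)=R^0_{\lambda_f}\chi^v\,.
\end{equation}
In particular $T\chi$ is an ordinary matter field, and $T^{-1}$ is the Seiberg--Witten map for matter. It plays the role of the covariantizing map of \cite{JSW2}.

A local expression $Q[Y]$ of one of the three types is \emph{covariant} if $\delta_fQ=R_fQ$ for all $f$. Suppose only that this holds for constant $f$, as it does for any expression built from matrix products and derivatives. We then define,
\begin{equation}\label{cov}
\Cov Q=T^{-1}\big(Q[Y^v]\big|_0\big)\,.
\end{equation}
This operation is linear over $\Bbbk[[\alpha]]$ and produces local expressions.

\begin{proposition}\label{pcov}
The operation (\ref{cov}) has the following properties.
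\begin{itemize}
\item[(a)] $\Cov Q$ is covariant.
\item[(b)] If $Q$ is covariant modulo $\epsilon$, then $\Cov Q\equiv Q$.
\item[(c)] If every term of $Q$ contains an undifferentiated factor $A$, then $\Cov Q=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{dY}), the fields $Y^v$ transform with a parameter that does not depend on $z$. Hence $q=Q[Y^v]|_0$ obeys $\delta_fq=R^0_{\lambda_f}q$. The second equation in (\ref{dY}) is also the operator identity $\delta_fT+TR_f=R^0_{\lambda_f}T$. Therefore,
\[
\delta_f(T^{-1}q)=-T^{-1}(\delta_fT)\,T^{-1}q+T^{-1}R^0_{\lambda_f}q=R_f\,T^{-1}q\,,
\]
which is (a). Under the assumption of (b), along the flow generated by $v$ we have $\frac{d}{dt}Q[Y(t)]\equiv R_v\,Q[Y(t)]$. Thus $Q[Y^v]\equiv e^{R_v}Q[Y]$ and $q\equiv TQ$. Finally, (c) follows from $A^v|_0=0$.
\end{proof}

Taking $\epsilon=\hbar$, we see that every covariant local expression of Poisson gauge theory is the limit of a covariant expression of the full theory.

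\begin{proposition}\label{pD}
For adjoint or fundamental $\chi$ the expression,
\begin{equation}\label{D}
\cD_a\chi=\Cov\big(\partial_a\chi-R_{A_a}\chi\big)\,,
\end{equation}
is covariant and linear in $\chi$. It equals $\partial_a\chi-R_{A_a}\chi$ at $\alpha=0$ and for the Moyal product. For $N=1$ and an adjoint field, $\cD_a\phi=\cD_a^P\phi+\cO(\hbar)$.
\end{proposition}

\begin{proof}
Covariance is Proposition~\ref{pcov}(a). The argument of $\Cov$ is covariant modulo $\alpha$, and it is exactly covariant for the Moyal product, so these two cases follow from (b).

Let $N=1$. Since $\gamma(x,0)=\rho(x,0)=1$, the expression $\partial_a\phi+\lb A_a,\phi\rb$ differs from (\ref{PD}) by $\cO(\hbar)$ and by terms with an undifferentiated $A$. By (c), $\cD_a\phi=\Cov(\cD^P_a\phi)+\cO(\hbar)$. The expression $\cD^P_a\phi$ is covariant modulo $\hbar$, and (b) completes the proof.
\end{proof}

The matrix $\rho$ does not enter the definition (\ref{D}). It is produced by the frame in the semi-classical limit.

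\section{Field strength}

Write $F^\star_{ab}=\partial_aA_b-\partial_bA_a+\lb A_a,A_b\rb$, and let $F_{ab}$ be its value at $\alpha=0$.

\begin{proposition}\label{pF}
The field strength,
\begin{equation}\label{F}
\cF_{ab}=\Cov F^\star_{ab}\,,
\end{equation}
is Hermitian and satisfies $\delta_f\cF_{ab}=\lb\cF_{ab},f\rb$. It equals $F_{ab}$ at $\alpha=0$ and $F^\star_{ab}$ for the Moyal product. For $N=1$ one has $\cF_{ab}=\cF^P_{ab}+\cO(\hbar)$.
\end{proposition}

\begin{proof}
All operations in (\ref{cov}) preserve Hermiticity. The rest follows as in Proposition~\ref{pD}, with (\ref{PF}) in place of (\ref{PD}).
\end{proof}

As an example, consider the transformations (\ref{first}). With $D_b=\partial_b+\lb A_b,\cdot\,\rb_0$ one finds, modulo $\alpha^2$,
\[
\delta_fF^\star_{ab}-\lb F^\star_{ab},f\rb\equiv\frac\alpha2\,\partial_a\Theta^{kl}\big[(D_b\partial_kf)\circ A_l+(\partial_kA_b+F_{kb})\circ\partial_lf\big]-(a\leftrightarrow b)\,.
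\]
At $\alpha=0$ the non-covariant parts of $\delta_f(\partial_kA_b)$ and $\delta_fA_l$ are $D_b\partial_kf$ and $\partial_lf$. So the square bracket is the non-covariant part of the variation of $(\partial_kA_b+F_{kb})\circ A_l$. Parts (b) and (c) of Proposition~\ref{pcov} now give, for every $N$,
\begin{equation}
\cF_{ab}=F^\star_{ab}-\frac\alpha2\Big[\partial_a\Theta^{kl}\,(\partial_kA_b+F_{kb})\circ A_l-(a\leftrightarrow b)\Big]+\cO(\alpha^2)\,.
\end{equation}

\subsection{Bianchi identity}

In Poisson gauge theory the Bianchi identity and the commutator of covariant derivatives acquire extra terms \cite{K21}. We show that in the full theory all such terms are covariant operators acting on the field strength.

\begin{proposition}\label{bianchi}
There are covariant local expressions $\mathcal{B}_{abc}(X)$ and $\mathcal{C}_{ab}(X,\chi)$, depending on $A$ and linear in an adjoint two-form $X$, such that,
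\begin{align}
\cD_a\cF_{bc}+\mathrm{cycl.}(abc)&=\mathcal{B}_{abc}(\cF)\,,\label{bi}\\
[\cD_a,\cD_b]\chi+R_{\cF_{ab}}\chi&=\mathcal{C}_{ab}(\cF,\chi)\,.\label{cr}
\end{align}
Both are $\cO(\alpha)$, and both vanish for the Moyal product.
\end{proposition}

\begin{proof}
Let $K$ be either left hand side. It is covariant, it is $\cO(\alpha)$, and it vanishes for the Moyal product. By (\ref{fr}) and (\ref{AB}), the point $A=0$ corresponds to $B=0$ and $v=0$. There $\cD_a=\partial_a$ and $\cF_{ab}=0$, so $K=0$.

Express $k=TK$ in terms of $B$ and $T\chi$. Since $f\mapsto\lambda_f$ is onto, $k$ is covariant under all ordinary gauge transformations. We may therefore evaluate it at $y$ in the ordinary Fock--Schwinger gauge, reached by a gauge transformation equal to $1$ at $y$. Denote the fields in this gauge by a hat. If $F(B)$ is the ordinary curvature, the condition $z^a\hat B_a=0$ gives,
\[
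\hat B=h\hat F(B)\,,\qquad (hX)_b(y+z)=\int_0^1dt\,t\,z^aX_{ab}(y+tz)\,.
\]
With a prime denoting linearization in $B$, and with the matter field also taken in this gauge, define,
\begin{equation}
\ell_k(X)=\int_0^1d\tau\,k'[\tau\hat B]\,(h\hat X)\Big|_0\,.
\end{equation}
This is local, and linear in both $k$ and $X$. It is covariant in the ordinary sense, because hatted fields transform only with the constant parameter $\lambda(y)$. Since $k$ vanishes at $B=0$, we have $\ell_k(F(B))=k$.

The same argument applies to $T\cF-F(B)=\cO(\alpha)$. It gives $T\cF=(1+\ell)F(B)$ with an ordinary covariant operator $\ell=\cO(\alpha)$. Consequently,
\[
K=T^{-1}\,\ell_k\,(1+\ell)^{-1}\,T\,\cF\,.
\]
The operator acting on $\cF$ is covariant by (\ref{dY}). It is linear in $k$, so it is $\cO(\alpha)$ and vanishes for the Moyal product.
\end{proof}

\section{Action principle and field equations}

The usual way to make an action from a covariant Lagrangian is to apply a trace of the star product. In general there is no trace with the required commutative limit, as the example of $\kappa$-Minkowski space shows. We use a field dependent density instead. For any smooth real function $\mu(x)$ define,
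\begin{equation}\label{m}
\fm=\Cov(\mu\,\mathbf{1})=T^{-1}(\mu\,\mathbf{1})\,,
\end{equation}
with $T$ taken in the representation (\ref{dual}). Indices are raised with a constant metric, and the dynamical fields and gauge parameters have compact support.

\begin{proposition}\label{action}
The action,
\begin{equation}\label{S}
S_g=-\frac14\int d^nx\,\tr\big(\fm\cdot(\cF_{ab}\star\cF^{ab})\big)\,,
\end{equation}
is local, real and gauge invariant. It has the following limits.
\begin{itemize}
\item[(a)] For $\mu=1$ it reduces to the Yang--Mills action at $\alpha=0$.
\item[(b)] If $\int\mu\,\tr$ is a trace of the star product, then $\fm=\mu\,\mathbf{1}$. For the Moyal product and $\mu=1$ one obtains the standard non-commutative Yang--Mills action.
\item[(c)] If $N=1$ and $\partial_l(\mu\,\Theta^{lk})=0$, the limit $\hbar\to0$ is the action of \cite{K21}.
\item[(d)] If $N=1$ and $\mu=1$, then for every $\Theta$,
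\begin{equation}\label{mlim}
\fm=\frac{1}{\det\gamma(A)\,\det\rho(A)}+\cO(\hbar)\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The map $\lb\,\cdot\,,f\rb$ is a derivation of $\star$, so $\cF_{ab}\star\cF^{ab}$ is an adjoint field. We also have $\delta_f\fm=R_f\fm$, and invariance follows from (\ref{dual}). The action is real because both factors under the trace are Hermitian.

The field independent density $\mu\,\mathbf{1}$ is covariant modulo $\epsilon$ exactly when $R_f(\mu\,\mathbf{1})\equiv0$. This always holds modulo $\alpha$, and it holds exactly when $\int\mu\,\tr$ is a trace. Together with Propositions~\ref{pcov}(b) and \ref{pF}, this gives (a) and (b). For $N=1$,
\begin{equation}\label{Rm}
R_f\fm=\{\fm,f\}+\alpha\,\fm\,\partial_i\Theta^{ij}\,\partial_jf+\cO(\hbar)\,.
\end{equation}
In particular $R_f\mu=\alpha\,\partial_i(\mu\,\Theta^{ij})\,\partial_jf+\cO(\hbar)$, which gives (c).

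To prove (d), consider the Hamiltonian vector field $H=\{f(x),\cdot\,\}$ of the symplectic embedding. It preserves the Liouville density $1/\det\gamma$, so,
\[
H\log\det\gamma=\partial_j(Hx^j)+\partial_p^b(Hp_b)\,.
\]
Contracting (\ref{rho}) with $\rho^{-1}$ gives $H\log\det\rho=-\partial_p^b(Hp_b)$. Hence $w=1/(\det\gamma\,\det\rho)$ satisfies,
\[
Hw=-w\,\partial_j(Hx^j)=\alpha\,w\,\partial_i\Theta^{ij}\,\partial_jf\,.
\]
By the chain rule and (\ref{Pgt}),
\[
\delta^P_f\,w(x,A)=\{w(x,A),f\}+(Hw)\big|_{p=A}\,.
\]
Comparison with (\ref{Rm}) shows that $w(x,A)$ is a covariant density modulo $\hbar$. Since $w(x,0)=1$, parts (c) and (b) of Proposition~\ref{pcov} give $\fm=\Cov w(x,A)=w(x,A)+\cO(\hbar)$.
\end{proof}

For linear $\Theta$, an integrating factor of the kind (\ref{mlim}) is due to Kurkov \cite{Kurkov25}. The density (\ref{m}) extends it to non-linear $\Theta$, to all $N$ and to all orders in $\hbar$.

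Fundamental matter needs no density. For a Dirac field we take,
\begin{equation}\label{Sm}
S_\psi=\mathrm{Re}\int d^nx\;\bar\psi\star\big(i\,\Gamma^a\cD_a\psi-m\,\psi\big)\,,
\end{equation}
where $\Gamma^a$ are the Dirac matrices. Since $\delta_f\bar\psi=-\frac i\hbar\,\bar\psi\star f$, the integrand is invariant pointwise. At $\alpha=0$ this is the minimally coupled Dirac action, with charge $1/\hbar$ in our normalization. So the field stays charged in the commutative limit, whereas the adjoint matter of \cite{K21} decouples.

The field equations take a covariant form in the variables $B$ and $T\psi$. In these variables $S=S_g+S_\psi$ is a local functional invariant under ordinary gauge transformations, so its variational derivatives are ordinary covariant expressions. By (\ref{dY}) the equations,
\begin{equation}\label{eom}
\mathcal{E}^a:=T^{-1}\frac{\delta S}{\delta B_a}=0\,,\qquad T^{-1}\frac{\delta S}{\delta\,\overline{T\psi}}=0\,,
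\end{equation}
are covariant under $\delta_f$. They are equivalent to the Euler--Lagrange equations for $A$ and $\psi$, because the change of variables is invertible. For $\mu=1$ and $\alpha=0$ they are the Yang--Mills and Dirac equations. In the absence of matter, gauge invariance gives the Noether identity $\nabla_a(T\mathcal{E}^a)=0$.

\section{Conclusions and discussion}

We have constructed a non-commutative $U(N)$ gauge theory for an arbitrary Hermitian differential star product on a domain of $\mathbb{R}^n$. It consists of the gauge transformations of Proposition~\ref{main}, the covariant derivative (\ref{D}), the field strength (\ref{F}), and the actions (\ref{S}) and (\ref{Sm}). Each order in $\alpha$ is obtained in finitely many steps from the recursion (\ref{rec}) and the flow (\ref{flow}). For $N=1$ the semi-classical limit is the gauge theory of \cite{K21}, including its $su(2)$ and $\kappa$-Minkowski examples.

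The uniqueness statement concerns the gauge transformations. Symmetry does not determine the action, since higher invariants can always be added. The ordinary Yang--Mills action of $B[A]$ is also invariant; compare the semi-classical result of \cite{Kurkov26}. The merit of (\ref{S}) is that one formula reproduces the Yang--Mills, Moyal and Poisson actions in the respective limits.

The construction has three limitations. All series are formal in $\alpha$, and we make no claim about convergence or about quantization of the fields. The frame uses the affine structure of $\mathbb{R}^n$, and we have not treated general manifolds or non-trivial bundles. Finally, associativity is essential for the identities (\ref{A1}) and (\ref{A2}), so the almost-Poisson gauge algebras of \cite{KS21} are not covered.

\section*{Appendix: Useful formulae}

\paragraph{Convergence of the formal series.}
Let $v|_0=0$. Fix $k$, and let $r$ bound the total differential order of $C_1,\dots,C_k$. At order $\alpha^k$, an iterated star product containing $j$ factors $v$ involves at most $k$ multiplications that are not pointwise. Its degree in $z$ is therefore at least $j-kr$. So each coefficient of a power series in $\ad_v$, or in star powers of $v$, receives finitely many contributions. The same count applies to $e^{R_v}$.

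\paragraph{Two identities.}
Put $V=\exp_\star(v/i\hbar)$. For a derivation $\xi$ of the star product, the standard formula for the derivative of an exponential gives,
\[
\omega(\xi)=i\hbar\,V^{-1}\star\xi V\,,\qquad \tilde f=V^{-1}\star f\star V\,.
\]
Differentiating these, and using $\xi V^{-1}=-V^{-1}\star\xi V\star V^{-1}$, we find for derivations $\xi$ and $\eta$,
\begin{align}
\xi\tilde f+\lb\omega(\xi),\tilde f\rb&=0\qquad\text{if }\ \xi f=0\,,\label{A1}\\
\xi\,\omega(\eta)-\eta\,\omega(\xi)+\lb\omega(\xi),\omega(\eta)\rb&=\omega([\xi,\eta])\,.\label{A2}
\end{align}
Although $V$ contains negative powers of $\hbar$, these identities involve only the bracket. For $N=1$ they therefore hold over $\mathbb{R}[\hbar]$.

\paragraph{The flow equations.}
The right hand side of (\ref{flow}) is $\partial_av+\lb A_a(t),v\rb_0+\cO(\alpha)$. Its component of order $\alpha^k$ and degree $d$ involves finitely many components $(k',d')$ of $A(t)$. Since $v|_0=0$, each of them has either $k'<k$, or $k'=k$ and $d'<d$. The equation is thus solved uniquely by successive integration. Each component of the solution is polynomial in $t$ and in finitely many Taylor coefficients of $A$ and $v$. The same argument applies to (\ref{lin}), to the flows of matter fields, and to all these equations modulo $\epsilon$.

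\end{document}
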